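\documentclass[11pt]{article}
\usepackage{amsmath, amsthm}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{conjecture}{\bf Conjecture}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{Higher-Order Stirling Cycle Polynomials Are\\ Stieltjes Moment Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Deb and Sokal (2025) conjectured that, for every $r$, the Hankel matrix of the $r$th-order Stirling cycle polynomials $c_n(x)$ is coefficientwise totally positive. We prove the pointwise form of this conjecture: for every $r$ and every $x>0$, the sequence $c_n(x)$ is a Stieltjes moment sequence and all of its Hankel minors are positive. We also show that each fixed Hankel minor has nonnegative coefficients, and each fixed minor of the underlying triangle is nonnegative, when $r$ is large. The first result is obtained by writing the generating function as the Laplace transform of a function with values in a half-plane, and the second by reduction to binomial determinants. The coefficientwise conjecture for a fixed $r\geq 3$ is not settled.
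\end{abstract}

\section{Introduction}
A real matrix is called {\it totally positive} if all of its minors are nonnegative. A matrix of polynomials is {\it coefficientwise totally positive} if all of its minors have nonnegative coefficients. A sequence $u_0,u_1,\ldots$ is a {\it Stieltjes moment sequence} if $u_n=\int y^n\,d\mu(y)$ for a positive measure $\mu$ on $[0,\infty)$. Classically, this holds exactly when the Hankel matrix $(u_{i+j})_{i,j\geq 0}$ is totally positive. Many sequences of combinatorial polynomials have a coefficientwise totally positive Hankel matrix; see \cite{EPS, PSZ, Z}, for example.

For $r\geq 1$, let $C(n,k)=C_r(n,k)$ be the number of permutations of $n+(r-1)k$ letters that have $k$ cycles, each of length at least $r$. Put
$$c_n(x)=\sum_{k=0}^n C(n,k)x^k,\qquad n\geq 0.$$
These are the {\it $r$th-order Stirling cycle numbers} and {\it polynomials} of Deb and Sokal \cite{DS}. When $r=1$ we have $c_n(x)=x(x+1)\cdots(x+n-1)$. When $r=3$ the sequence begins
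$$1,\qquad 2x,\qquad 6x+40x^2,\qquad 24x+420x^2+2240x^3.$$
Among the conjectures of \cite{DS} are the following two.

\begin{conjecture}[\cite{DS}]
\label{hankel}
For every $r\geq 1$, the matrix $(c_{i+j}(x))_{i,j\geq 0}$ is coefficientwise totally positive.
\end{conjecture}

\begin{conjecture}[\cite{DS}]
\label{triangle}
For every $r\geq 1$, the matrix $(C(n,k))_{n,k\geq 0}$ is totally positive.
\end{conjecture}

Both statements are well known for $r=1$. Deb and Sokal proved Conjecture \ref{hankel} for $r=2$; a related result for the Ward polynomials is due to Elvey Price and Sokal \cite{EPS}. For $r\geq 3$ we know of no published result that covers minors of all sizes, even at a single value $x>0$. Our main theorem gives such a result for all $r$ and all $x>0$.

\begin{theorem}
\label{main}
Let $r\geq 1$ and $x>0$. There is a probability measure $\mu$ on $[0,\infty)$, with unbounded support, such that
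$$c_n(x)=\int y^n\,d\mu(y),\qquad n\geq 0.$$
Consequently every minor of $(c_{i+j}(x))_{i,j\geq 0}$ is strictly positive.
\end{theorem}

The second theorem concerns the conjectures in their original form. It applies to minors of any size, provided $r$ is large compared with the indices.

\begin{theorem}
\label{large}
For every $N\geq 0$ there is an $r_0$ such that, for all $r\geq r_0$,

{\rm (i)} the matrix $(C(n,k))_{0\leq n,k\leq N}$ is totally positive;

{\rm (ii)} the matrix $(c_{i+j}(x))_{0\leq i,j\leq N}$ is coefficientwise totally positive.
\end{theorem}

These results fall short of the two conjectures. A polynomial that is positive on $(0,\infty)$ may have negative coefficients, and the bound $r_0$ in Theorem \ref{large} depends on $N$.

The proof of Theorem \ref{main} (in Section 2) is analytic. We move a contour onto a curve of constant phase, a device familiar from Zolotarev's formulas for stable densities \cite{Zol}. The proof of Theorem \ref{large} (in Section 3) rests on the binomial determinants of Gessel and Viennot \cite{GV}.

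Throughout we write $\rho=r-1$, and $[t^n]$ denotes the coefficient of $t^n$. The exponential generating function for cycles of length at least $r$ is $\sum_{j\geq r}t^j/j$. Hence
\begin{equation}
\label{formula}
C(n,k)=\frac{(n+\rho k)!}{k!}\,[t^n]\,g(t)^k,\qquad g(t)=\sum_{j\geq 1}\frac{t^j}{j+\rho}.
\end{equation}

\section{Proof of Theorem \ref{main}}
We use the following characterization of Stieltjes functions; see \cite{SSV}, Chapter 7.

\begin{lemma}
\label{stieltjes}
Suppose $F$ is holomorphic on $\mathbf{C}\setminus(-\infty,0]$, is nonnegative on $(0,\infty)$, and satisfies $\im F(u)\leq 0$ whenever $\im u>0$. Then
$$F(u)=b+\int_{[0,\infty)}\frac{d\nu(a)}{u+a}$$
for a constant $b\geq 0$ and a positive measure $\nu$.
\end{lemma}

For $r=1$, the numbers $c_n(x)$ are the moments of the gamma distribution with shape $x$. We therefore construct $\mu$ only for $r\geq 2$, so that $\rho\geq 1$. Fix $x>0$. For $z\in\mathbf{C}\setminus[0,\infty)$ define
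$$\Psi(s)=s+x\int_0^s\frac{\sigma^\rho}{\sigma-z}\,d\sigma,\qquad G(z)=\int_0^\infty e^{-\Psi(s)}\,ds.$$
As $z$ ranges over a compact set, $\re\Psi(s)-s$ is bounded below for $s\geq 0$, because $\re\,(\sigma-z)^{-1}>0$ once $\sigma>|z|$. Thus $G$ is holomorphic, and so is
$$F(u)=G(-1/u),\qquad u\in\mathbf{C}\setminus(-\infty,0].$$

\begin{lemma}
\label{taylor}
The function $F$ is positive on $(0,\infty)$, and
$$\lim_{u\downarrow 0}\frac{(-1)^nF^{(n)}(u)}{n!}=c_n(x),\qquad n\geq 0.$$
\end{lemma}
{\bf Proof.} For $u>0$ we have
$$F(u)=\int_0^\infty e^{-s}E(s,u)\,ds,\qquad E(s,u)=\exp\left(-x\int_0^s\frac{u\sigma^\rho}{1+u\sigma}\,d\sigma\right).$$
Here $0<E\leq 1$, and each $u$-derivative of $E$ is bounded by a polynomial in $s$, uniformly in $u\geq 0$. So we may differentiate under the integral sign and let $u\downarrow 0$. For small $|u|$, expansion of the inner integrand gives $E(s,u)=\exp(xs^\rho g(-su))$. Therefore
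$$(-1)^n[u^n]E(s,u)=\sum_{k=0}^n\frac{x^ks^{n+\rho k}}{k!}\,[t^n]g(t)^k.$$
Integrating against $e^{-s}\,ds$ and using (\ref{formula}), we obtain $c_n(x)$. \qed

\medskip
The main step is the next lemma.

\begin{lemma}
\label{pick}
If $\im z>0$ then $\im G(z)<0$.
\end{lemma}
{\bf Proof.} Write $z=|z|e^{i\theta}$ with $0<\theta<\pi$, and set
$$\phi=\frac{\pi-\theta}{r},\qquad \Sigma=\{Re^{-i\alpha}:\ R\geq 0,\ 0\leq\alpha\leq\phi\}.$$
The sector $\Sigma$ is convex, and $\Psi$ is holomorphic on a neighborhood of it, with
$$\Psi'(s)=1+\frac{xs^\rho}{s-z}.$$
Let $s=Re^{-i\alpha}\in\Sigma$ with $R>0$. Since $-z=|z|e^{-ir\phi}$ and $\alpha<r\phi<\pi$, we have $-r\phi<\arg(s-z)<-\alpha$. It follows that
\begin{equation}
\label{arg}
-(\rho-1)\alpha<\arg\frac{s^\rho}{s-z}<r\phi-\rho\alpha .
\end{equation}
We record four facts about $\Psi$.

\smallskip
(a) $\Psi'$ has no zero in $\Sigma$. Indeed, the range in (\ref{arg}) lies in $(-\pi,\pi)$, so $s^\rho/(s-z)$ is never a negative real number. Also $\Psi'(0)=1$.

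\smallskip
(b) $\im\Psi(R)>0$ for $R>0$. This holds because (\ref{arg}) with $\alpha=0$ gives $\im\Psi'(R)>0$.

\smallskip
(c) $\im\Psi(Re^{-i\phi})<0$ for $R>0$. For $s=Re^{-i\phi}$ we have
$$\frac{d}{dR}\Psi(Re^{-i\phi})=e^{-i\phi}+xe^{-i\phi}\frac{s^\rho}{s-z}.$$
By (\ref{arg}) with $\alpha=\phi$, the argument of the last term lies in $(-\rho\phi,0)$. So both terms have negative imaginary part.

\smallskip
(d) $\Psi(s)=As^\rho(1+o(1))$ as $s\to\infty$ in $\Sigma$, uniformly in $\arg s$. Here $A=1+x$ if $\rho=1$, and $A=x/\rho$ if $\rho\geq 2$. This follows by integrating $\Psi'(s)=\rho As^{\rho-1}(1+o(1))$ along rays.

\smallskip
Now let $s(\tau)$, $\tau\geq 0$, solve
$$s'(\tau)=\frac{1}{\Psi'(s(\tau))},\qquad s(0)=0,$$
so that $\Psi(s(\tau))=\tau$. Near the origin $\Psi(s)=s-xs^r/(rz)+O(s^{r+1})$, whence
$$s(\tau)=\tau+\frac{x}{rz}\tau^r+O(\tau^{r+1}).$$
As $\im(1/z)<0$, the point $s(\tau)$ is interior to $\Sigma$ for small $\tau>0$. It can never reach the boundary of $\Sigma$: by (b), (c) and $\Psi(0)=0$, the function $\Psi$ takes no positive real value there. By (d), $s(\tau)$ stays bounded on bounded intervals of $\tau$. Together with (a), this shows that the solution exists for all $\tau\geq 0$ and that
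\begin{equation}
\label{lower}
\im s(\tau)<0,\qquad \tau>0.
\end{equation}

As $\tau\to\infty$ we have $s(\tau)\to\infty$, since $\Psi$ is bounded on bounded subsets of $\Sigma$. From (d) and $\rho\phi<\pi$ we then get
$$|s(\tau)|=O(\tau^{1/\rho}),\qquad \arg s(\tau)\to 0.$$
Consider the circular arc in $\Sigma$, centered at the origin, that joins $s(T)$ to $|s(T)|$. For large $T$, (d) gives $\re\Psi\geq A|s(T)|^\rho/2$ on this arc. So the integral of $e^{-\Psi}$ over the arc tends to zero as $T\to\infty$. Cauchy's theorem and an integration by parts now yield
\begin{equation}
\label{laplace}
G(z)=\int_0^\infty e^{-\tau}s'(\tau)\,d\tau=\int_0^\infty e^{-\tau}s(\tau)\,d\tau .
\end{equation}
The lemma follows from (\ref{lower}) and (\ref{laplace}). \qed

\medskip
The map $u\mapsto -1/u$ preserves the upper half-plane. Hence, by Lemmas \ref{taylor} and \ref{pick}, $F$ has the representation in Lemma \ref{stieltjes}. Since $F(0+)=1$, we must have $\nu(\{0\})=0$ and $b+\int a^{-1}d\nu(a)=1$. Let $\mu$ consist of an atom of mass $b$ at $0$ and the image of $a^{-1}d\nu(a)$ under $a\mapsto 1/a$. Then $\mu$ is a probability measure, and
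$$F(u)=\int\frac{d\mu(y)}{1+uy},\qquad \frac{(-1)^nF^{(n)}(u)}{n!}=\int\frac{y^n\,d\mu(y)}{(1+uy)^{n+1}},\qquad u>0.$$
Let $u\downarrow 0$. Monotone convergence and Lemma \ref{taylor} give $c_n(x)=\int y^n\,d\mu(y)$.

It remains to prove the last two assertions, for any $r\geq 1$. We have $c_n(x)\geq xC(n,1)=x\,(n+\rho-1)!$ for $n\geq 1$, so the support of $\mu$ is unbounded. For $0\leq i_1<\cdots<i_m$ and $0\leq j_1<\cdots<j_m$, the basic composition formula (\cite{K}) gives
$$\det\big(c_{i_a+j_b}(x)\big)=\int_{0\leq y_1<\cdots<y_m}\det\big(y_a^{i_b}\big)\det\big(y_a^{j_b}\big)\,d\mu(y_1)\cdots d\mu(y_m).$$
The two generalized Vandermonde determinants are nonnegative, and they are positive when $y_1>0$. The region $0<y_1<\cdots<y_m$ has positive measure, since the support of $\mu$ is infinite. So the minor is positive, and Theorem \ref{main} is proved.

\medskip
{\bf Remark.} Letting $u\to\infty$ in the two integrals for $F(u)$ shows that, for $r\geq 2$,
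$$\mu(\{0\})=\int_0^\infty \exp\left(-s-\frac{xs^{r-1}}{r-1}\right)ds.$$
Thus $\mu$ has an atom at the origin, unlike the gamma distribution that arises for $r=1$.

\section{Proof of Theorem \ref{large}}
The following result is due to Gessel and Viennot \cite{GV}, who interpret the determinant as a number of nonintersecting lattice paths.

\begin{lemma}
\label{gv}
Let $0\leq n_1<\cdots<n_m$ and $0\leq k_1<\cdots<k_m$ be integers. Then $\det\big(\binom{n_a}{k_b}\big)\geq 0$, with strict inequality if and only if $k_a\leq n_a$ for all $a$.
\end{lemma}

Only finitely many minors are involved in Theorem \ref{large}, so it suffices to treat one minor at a time. All asymptotics below are for $\rho\to\infty$ with the indices fixed. For $n,k\geq 1$ put
$$\gamma_k=\frac{(\rho k)!}{k!\,\rho^k},\qquad B(n,k)=\binom{n-1}{k-1}k^n,$$
and put $\gamma_0=1$. Each coefficient of $\rho g(t)$ tends to the corresponding coefficient of $t/(1-t)$. Also $(n+\rho k)!\sim(\rho k)!\,(\rho k)^n$. Thus (\ref{formula}) gives
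\begin{equation}
\label{asymp}
C(n,k)=\gamma_k\,\rho^n\big(B(n,k)+o(1)\big),\qquad n,k\geq 1.
\end{equation}

We begin with part (i). The triangle is the direct sum of the entry $C(0,0)=1$ and the block with $n,k\geq 1$, so we consider a minor of that block. Let its rows be $n_1<\cdots<n_m$ and its columns $k_1<\cdots<k_m$. If $n_a<k_a$ for some $a$, the minor vanishes by triangularity. Otherwise, by (\ref{asymp}), it is enough to show that the same minor of $B$ is positive.

Let $P=\big(\binom{n}{k}\big)_{0\leq n,k<N}$. Let $P_l$ be the direct sum of the $l\times l$ identity matrix and the block of $P$ with $n,k\geq l$. Each $P_l$ is totally positive by Lemma \ref{gv}, and is lower triangular with unit diagonal. If $l>k$, then $P_l$ fixes the $k$th basis vector. If $l\leq k$, then $P_l$ acts as $P$ on vectors supported on indices $\geq k$. Hence
$$(P_0P_1\cdots P_{N-1})_{nk}=(P^{k+1})_{nk}=\binom{n}{k}(k+1)^{n-k}=\frac{B(n+1,k+1)}{(k+1)^{k+1}}.$$
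By the Cauchy--Binet formula, each minor of this product is at least the corresponding minor of $P_0=P$. Lemma \ref{gv} now proves (i).

\medskip
Part (ii) needs two more lemmas. For a sequence $i=(i_1,\ldots,i_q)$, write $|i|=\sum_a i_a$ and $V(i)=\prod_{a<b}(i_b-i_a)$, and let $i\setminus a$ be the sequence with $i_a$ removed. Below, $i$ and $j$ are strictly increasing sequences of nonnegative integers.

\begin{lemma}
\label{gamma}
If $i$ and $j$ have length $q\geq 0$, then
$$\det\big(\Gamma(\rho+i_a+j_b)\big)=\Gamma(\rho)^q\,\rho^{|i|+|j|-\binom{q}{2}}\left(\frac{V(i)V(j)}{\prod_{0\leq l<q}l!}+o(1)\right).$$
\end{lemma}
{\bf Proof.} For integers $u,v\geq 0$, the Chu--Vandermonde identity reads
$$\Gamma(\rho+u+v)=\frac{\Gamma(\rho+u)\Gamma(\rho+v)}{\Gamma(\rho)}\sum_{l\geq 0}\binom{u}{l}\binom{v}{l}\frac{l!}{\rho(\rho+1)\cdots(\rho+l-1)}.$$
Apply the Cauchy--Binet formula. The leading term comes from $l=0,\ldots,q-1$, and $\det\big(\binom{i_a}{l}\big)_{0\leq l<q}=V(i)/\prod_{l<q}l!$. \qed

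\begin{lemma}
\label{diff}
Let $i$ and $j$ have length $p\geq 1$. If $i_1+j_1\geq 1$ and $2\leq\lambda\leq i_p+j_p$, then
$$S=\sum_{a,b=1}^p(-1)^{a+b}B(i_a+j_b,\lambda)\,V(i\setminus a)V(j\setminus b)>0.$$
\end{lemma}
{\bf Proof.} Put $n_0=i_1+j_1$, $u_a=i_a-i_1$ and $v_b=j_b-j_1$. Let $d_h$ be the $h$th forward difference of $n\mapsto B(n,\lambda)$ at $n_0$. Then
$$d_h=\lambda^{n_0}\sum_{e=0}^h\binom{h}{e}(\lambda-1)^{h-e}\lambda^e\binom{n_0-1}{\lambda-1-e}\geq 0.$$
The term $e=\max(0,\lambda-n_0)$ shows that $d_h>0$ when $n_0+h\geq\lambda$. Newton's formula gives
$$B(i_a+j_b,\lambda)=\sum_{\alpha,\beta\geq 0}\binom{u_a}{\alpha}\binom{v_b}{\beta}d_{\alpha+\beta}.$$
Therefore $S=\sum_{\alpha,\beta}d_{\alpha+\beta}\,W_\alpha(u)W_\beta(v)$, where
$$W_\alpha(u)=\sum_{a=1}^p(-1)^{p-a}\binom{u_a}{\alpha}V(u\setminus a).$$
Up to a positive factor, $W_\alpha(u)$ is the binomial determinant with rows $u_1,\ldots,u_p$ and columns $0,\ldots,p-2,\alpha$. It vanishes for $\alpha\leq p-2$. By Lemma \ref{gv} it is nonnegative for all other $\alpha$, and positive for $\alpha=u_p$. So every term of $S$ is nonnegative, and the term with $(\alpha,\beta)=(u_p,v_p)$ is positive. \qed

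\medskip
Now fix $i$ and $j$ of length $m$, and let $H(x)=\det\big(c_{i_a+j_b}(x)\big)$. Put $n_a=i_a+j_a$ and $D=\sum_a n_a$. In the expansion of the determinant, a term arises by choosing $m$ entries in distinct rows and columns, and then one monomial $C(n,k)x^k$ from each chosen entry. Let $T(\kappa)$ be the signed sum of the coefficients of the terms whose $m$ exponents form the multiset $\kappa$. Then $[x^K]H$ is the sum of $T(\kappa)$ over multisets with sum $K$. By (\ref{asymp}) and Stirling's formula,
\begin{equation}
\label{bound}
|T(\kappa)|=O\Big(\rho^D\prod_{k\in\kappa}\gamma_k\Big)
\end{equation}
and
\begin{equation}
\label{rate}
\log\prod_{k\in\kappa}\gamma_k=\rho K\log\frac{\rho}{e}+\rho\sum_{k\in\kappa}k\log k+O(\log\rho),
\end{equation}
where $0\log 0=0$.

Suppose first that $n_1\geq 1$. Then every exponent is at least $1$, so $[x^K]H=0$ unless $m\leq K\leq D$. If $K=m$, the coefficient is $\det\big(\Gamma(\rho+i_a+j_b)\big)$, because $C(n,1)=\Gamma(\rho+n)$. This is positive for large $\rho$ by Lemma \ref{gamma}. If $m<K\leq D$, there are unique $p$ and $\lambda$, with $2\leq\lambda\leq n_p$, such that
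$$\kappa^*=\{n_m,\ldots,n_{p+1},\lambda,\underbrace{1,\ldots,1}_{p-1}\}$$
has sum $K$.

For any $\kappa$ that occurs in $[x^K]H$, the sum of its $q$ largest elements is at most
\begin{equation}
\label{major}
\min\{n_m+\cdots+n_{m-q+1},\ K-(m-q)\}.
\end{equation}
The first bound holds since these elements come from $q$ distinct rows and columns. The second holds since the other elements are at least $1$. The multiset $\kappa^*$ attains (\ref{major}) for every $q$, so it majorizes $\kappa$. As $k\log k$ is strictly convex, (\ref{bound}) and (\ref{rate}) show that there is an $\epsilon>0$ with
\begin{equation}
\label{small}
|T(\kappa)|=O\Big(e^{-\epsilon\rho}\prod_{k\in\kappa^*}\gamma_k\Big),\qquad \kappa\neq\kappa^*.
\end{equation}

Next we evaluate $T(\kappa^*)$. If $p<m$, the exponent $n_m$ can come only from the entry $(m,m)$. In the same way $n_{m-1},\ldots,n_{p+1}$ must come, in turn, from the diagonal. Hence
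$$T(\kappa^*)=\prod_{a>p}C(n_a,n_a)\sum_{a,b=1}^p(-1)^{a+b}C(i_a+j_b,\lambda)\,M_{ab},$$
where $M_{ab}$ is the minor of the $p\times p$ matrix $\big(\Gamma(\rho+i_{a'}+j_{b'})\big)_{a',b'\leq p}$ with row $a$ and column $b$ deleted. Note that $\gamma_1=\Gamma(\rho)$. Using (\ref{asymp}) and Lemma \ref{gamma}, we get
$$T(\kappa^*)=\rho^{D-\binom{p-1}{2}}\prod_{k\in\kappa^*}\gamma_k\left(\frac{S\prod_{a>p}B(n_a,n_a)}{\prod_{0\leq l<p-1}l!}+o(1)\right).$$
Here $S>0$ is the sum in Lemma \ref{diff}, formed from the first $p$ terms of $i$ and $j$. In view of (\ref{small}), $[x^K]H>0$ for large $\rho$.

Finally suppose $n_1=0$. If $m=1$ then $H=1$, so assume $m\geq 2$. The entry $(1,1)$ equals $1$, and no other entry has a constant term. Thus $[x^K]H=0$ unless $m-1\leq K\leq D$. Let $H'$ be the minor with the first row and column deleted. Take the dominant multiset found above for $[x^K]H'$ (all ones if $K=m-1$), and adjoin a $0$ to form $\kappa^*$. At most one exponent in any term of $H$ is zero. So, for $q<m$, the bound (\ref{major}) holds with $K-(m-1-q)$ in place of $K-(m-q)$, and it is again attained by $\kappa^*$. Hence (\ref{small}) holds. The exponent $0$ must come from the entry $(1,1)$, so $T(\kappa^*)$ equals the dominant term of $[x^K]H'$. That term is asymptotic to a positive constant times a power of $\rho$ times $\prod_{k\in\kappa^*}\gamma_k$. Once more $[x^K]H>0$ for large $\rho$, which proves (ii).

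\medskip
{\bf Remark.} By Theorem \ref{main} and P\'{o}lya's theorem on positive forms, for every $r$ and every Hankel minor $H$ there is a $d\geq 0$ such that $(1+x)^dH(x)$ has nonnegative coefficients. Conjecture \ref{hankel} asserts that $d=0$ always suffices. By Theorem \ref{large}, for each choice of rows and columns this can fail for at most finitely many $r$.

\end{document}
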